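\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Symmetry of singular solutions to semilinear elliptic equations: an exact criterion and optimal rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta u=f(u)$ in $\Omega\setminus\Gamma$ when $t^{-\frac{n+2}{n-2}}f(t)$ is nonincreasing, either everywhere or for large $t$. For $\Omega=\R^n$ and any closed subset $\Gamma$ of a hyperplane, we replace the usual hypothesis of zero capacity by a condition that is necessary and sufficient for symmetry and monotonicity. Near a compact $C^{1,1}$ submanifold, we prove asymptotic symmetry with remainder $O(r)$, with no lower growth condition on $f$ and without assuming $f>0$. At an isolated singularity, for strictly subcritical and possibly discontinuous $f$, we find the leading nonradial term. The remainder $O(|x|)$ of Caffarelli, Gidas and Spruck then improves to the optimal $O(|x|^{3-n}u^{-2})$. These results strengthen the three theorems of Du and Yang (2026).
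\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{main}
-\Delta u=f(u)\qquad\text{in }\Omega\setminus\Gamma,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge3$, the set $\Gamma\subset\Omega$ is relatively closed and has Lebesgue measure zero, and $f:(0,\infty)\to\R$ is locally bounded. The Lane--Emden, Yamabe and Loewner--Nirenberg equations are the model cases. A \emph{solution} is a positive function that lies in $W^{2,m}_{\rm loc}(\Omega\setminus\Gamma)$ for all $m<\infty$ and satisfies \eqref{main} almost everywhere. This includes positive $C^2$ solutions. Put
$$
a=\frac{n-2}2,\qquad p_S=\frac{n+2}{n-2},\qquad g(t)=t^{-p_S}f(t).
$$
For global results we assume
\begin{equation}\label{G}
g\text{ is nonincreasing on }(0,\infty).
\end{equation}
For local results we use the weaker condition that, for some $t_0>0$,
\begin{equation}\label{L}
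g\text{ is nonincreasing on }[t_0,\infty)\qquad\text{and}\qquad\inf_{0<t\le t_0}f(t)/t>-\infty.
\end{equation}

We begin with global solutions. The following notion takes the place of zero capacity.

\begin{definition}
A solution $u$ has \emph{no sink on $\Gamma$} if, for every $M>0$, the distribution $\Delta\min\{u,M\}$ is locally bounded from above in $\Omega$.
\end{definition}

Under \eqref{L} this is automatic when $\Gamma$ has zero Newtonian capacity. It also holds when $u\to\infty$ at every point of $\Gamma$, and when $-\Delta u=f(u)+\mu$ in $\Omega$ for a measure $\mu\ge0$; see Lemma \ref{lem:auto}.

\begin{theorem}\label{thm1}
Assume \eqref{G}. Let $\Gamma$ be any closed subset of $\{x_1=0\}$, possibly the whole hyperplane. Let $u$ be a solution in $\R^n\setminus\Gamma$ that is not the restriction of a solution in $\R^n$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ has no sink on $\Gamma$;
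\item[(b)] $u$ is even in $x_1$, and $\partial_1u\le0$ in $\{x_1>0\}$.
\end{enumerate}
When they hold,
\begin{equation}\label{grad}
x_1|\nabla u|^2+(n-2)\,u\,\partial_1u\le0\qquad\text{in }\{x_1>0\}.
\end{equation}
\end{theorem}

\begin{remark}
Entire solutions must be excluded, as a standard bubble centered off the hyperplane shows. Equality holds in \eqref{grad} for $u=|x|^{2-n}$. Proposition \ref{prop:global} gives a reflection inequality when $\Gamma$ does not lie in a hyperplane.
\end{remark}

Symmetry of singular solutions goes back to Caffarelli, Gidas and Spruck \cite{CGS} for a point and to Chen and Lin \cite{CL95,CL01} for a subspace. Sets of zero capacity were treated by Sciunzi \cite{Sci} and by Esposito, Farina and Sciunzi \cite{EFS}. The closest result is \cite[Theorem 1.1]{DY}, where Du and Yang obtain (b) under \eqref{G} if $\Gamma$ has zero capacity and $u$ is unbounded near a point of $\Gamma$. Recent work on quasilinear and nonlocal equations \cite{EMSV,GJY} also assumes that a suitable capacity vanishes. Theorem \ref{thm1} contains the result of \cite{DY}, admits sets of positive capacity and bounded solutions, and shows that its own hypothesis (a) cannot be weakened.

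We turn to local solutions. For a submanifold $\Gamma$ and $z\in\Gamma$, write
$$
\Pi_r^{-1}(z)=\{z+v:\ v\perp T_z\Gamma,\ |v|=r\}.
$$

\begin{theorem}\label{thm2}
Assume \eqref{L}. Let $\Gamma\subset\Omega$ be a compact $C^{1,1}$ submanifold without boundary, of dimension $0\le k\le n-1$, and let $u$ solve \eqref{main}. If $k=n-1$, assume that $u$ has no sink on $\Gamma$. Then there are $C,r_0>0$ such that
\begin{equation}\label{asym}
u(x)\le(1+C|x-y|)\,u(y)\qquad\text{for all }z\in\Gamma,\ 0<r\le r_0,\ x,y\in\Pi_r^{-1}(z).
\end{equation}
In particular, $u(x)=u(y)(1+O(r))$ uniformly in $z$.
\end{theorem}

For $\Gamma=\{0\}$, the remainder $O(r)$ was found in \cite{CGS} for nondecreasing, locally Lipschitz $f$ with a lower growth bound. Li \cite{Li} obtained $o(1)$ under fewer assumptions, and Chen and Lin \cite{CL95,CL01} obtained $o(1)$ near submanifolds. Du and Yang \cite[Theorem 1.2]{DY} reached $O(r)$ for smooth $\Gamma$ with $k\le n-2$. They assume $f>0$, the global condition \eqref{G}, and $t^{-n/(n-2)}f(t)\to\infty$. At an isolated singularity they need only $f>0$ and \eqref{L}, but they obtain $O(r)$ only if $|x|^{n-2}u\to0$ \cite[Theorem 1.3]{DY}. Theorem \ref{thm2} removes all of these restrictions. It covers, for instance, $t^p$ with $p\le\frac n{n-2}$, $t^p-t$ with $1<p<p_S$, and $-t^p$ with $p\ge p_S$.

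\begin{remark}
The solution $a^a(|x|\,|x-e_1|)^{-a}$ of $-\Delta u=u^{p_S}$ shows that $O(r)$ is optimal under \eqref{L}. The second half of \eqref{L} cannot be dropped: if $f=-\one_{(0,1)}$, every positive definite quadratic form with Laplacian $1$ is a solution near the origin.
\end{remark}

Our last result shows that, for strictly subcritical $f$, the rate $O(r)$ is never the true one at an isolated singularity. Let $\bar u(r)$ be the mean of $u$ over $\partial B_r$, let $\theta=x/|x|$, and let $F$ be a primitive of $f$ for large arguments.

\begin{theorem}\label{thm3}
Assume \eqref{L}, and suppose that for some $1<p<p_S$
\begin{equation}\label{sub}
t^{-p}f(t)\text{ is nonnegative and nonincreasing for large }t.
\end{equation}
Let $u$ be a solution in $B_1\setminus\{0\}$ that is unbounded near $0$. Then there are $c,\varepsilon>0$ such that, for small $r$, we have $\bar u(r)\ge cr^{-a-\varepsilon}$, $\bar u'(r)<0$, and
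$$
\Psi(r):=|\bar u'(r)|\int_0^r\frac{\dd s}{s^{n-1}\bar u'(s)^2}\asymp\frac{r^{3-n}}{\bar u(r)}.
$$
Moreover, uniformly in $\theta$,
\begin{equation}\label{expansion}
u(r\theta)=\bar u(r)-\frac n{|\Sp^{n-1}|}\,\Psi(r)\big(\mathbf P\cdot\theta+O(r^\varepsilon)\big),
\end{equation}
where $\mathbf P$ is the translational Pohozaev invariant, independent of small $r$,
\begin{equation}\label{force}
\mathbf P=\int_{\partial B_r}\Big(u_r\nabla u-\tfrac12|\nabla u|^2\theta+F(u)\theta\Big)\dd S.
\end{equation}
In particular,
\begin{equation}\label{rate}
u(x)=\bar u(|x|)\Big(1+O\Big(\frac{|x|^{3-n}}{\bar u(|x|)^2}\Big)\Big)=\bar u(|x|)\big(1+O(|x|^{1+2\varepsilon})\big).
\end{equation}
\end{theorem}

The first estimate in \eqref{rate} says that $u^2$ oscillates by at most $Cr^{3-n}$ on $\partial B_r$, an order that does not depend on $f$. By \eqref{expansion}, this order is attained exactly when $\mathbf P\ne0$. Section \ref{sec:rate} ends with examples.

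Expansions beyond leading order are known for the Yamabe equation \cite{KMPS,HLL,HHW}, where one linearizes at a Fowler solution. For a subcritical power, the exponent in \eqref{rate} is the one predicted by linearizing at the homogeneous solution. Theorem \ref{thm3} needs neither a limiting profile nor a derivative of $f$. It allows jumps, and nonlinearities such as $t^s(2+\sin\log\log t)$ with $1<s<p_S$. We do not determine the optimal rate for nearly critical nonlinearities such as $t^{p_S}/\log t$. For these we prove only Theorem \ref{thm2}.

Theorems \ref{thm1} and \ref{thm2} are proved by moving spheres. As in Li--Zhang \cite{LZ} and \cite{DY}, the equations are compared only where $u$ is smaller than its value at the inverted point. We combine this with truncation of supersolutions (cf.\ \cite{DP}) and the maximum principle on sets of small measure \cite{BN}. For moving planes with singular supersolutions, see \cite{CLN}. In the local problem, the blow-up analysis of \cite{CL01,DY} is replaced by a bound in terms of the atoms of $-\Delta u$. At an atom the exact reflection inequality can fail, as it does for $|x|^{2-n}-1$, and we use a barrier instead. Theorem \ref{thm3} rests on a linear equation for $x\wedge\nabla u/|\nabla u|$ in which $f$ does not appear. Related identities are used for stable solutions in \cite{AC,SZ}.

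Section \ref{sec:pre} contains the comparison tools. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:global}, \ref{sec:local} and \ref{sec:rate}, respectively.

\section{Preliminaries}\label{sec:pre}

Constants $c,C>0$ may depend on $u$, and $X\asymp Y$ means $cY\le X\le CY$. Differential inequalities are meant in the sense of distributions. We use three standard facts.
\begin{enumerate}
\item[(K)] If $w,h\in L^1_{\rm loc}$ and $\Delta w\ge h$, then $\Delta w_+\ge h\one_{\{w>0\}}$. This is Kato's inequality; see \cite[Chapter 6]{Ponce}.
\item[(R)] Relatively closed sets of zero capacity are removable for locally bounded superharmonic functions \cite[Chapter 5]{AG}.
\item[(H)] If $w\ge0$ is bounded and $\Delta w\le Lw$ in a domain, with $L\ge0$, then either $w=0$ a.e.\ or $w$ has a positive essential infimum on each compact subset. Indeed, $w(y)\cos(\sqrt L\,s)$ is superharmonic in $(y,s)$ for small $|s|$.
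\end{enumerate}

\begin{lemma}\label{lem:auto}
Assume \eqref{L}. A solution $u$ has no sink on $\Gamma$ in each of the following cases: $\Gamma$ has zero capacity; $u\to\infty$ at each point of $\Gamma$; $u,f(u)\in L^1_{\rm loc}(\Omega)$ and $-\Delta u\ge f(u)$ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{L}, $f(t)\ge-C_Mt$ on $(0,M]$. Hence (K) gives
\begin{equation}\label{trunc}
-\Delta\min\{u,M\}\ge f(u)\one_{\{u<M\}}\ge-C_MM
\end{equation}
in $\Omega\setminus\Gamma$. In the first case, apply (R) to $\min\{u,M\}-C_MM|x|^2/(2n)$. In the second, $\min\{u,M\}$ is constant near $\Gamma$. In the third, (K) applies in all of $\Omega$.
\end{proof}

\begin{lemma}\label{lem:kato}
Assume \eqref{L}, and let $u$ have no sink on $\Gamma$. Then \eqref{trunc} holds in $\Omega$, and $u$ is bounded below by a positive constant on each compact subset of $\Omega$. If $D\subset\Omega$ is open and $\phi\in W^{2,2n}_{\rm loc}(D)$, then
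\begin{equation}\label{kato}
\Delta(\phi-u)_+\ge\big(\Delta\phi+f(u)\big)\one_{\{\phi>u\}}\qquad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
The distribution $-\Delta\min\{u,M\}$ is locally bounded below, so it is a Radon measure. Its restriction to the null set $\Gamma$ is nonnegative. Together with \eqref{trunc} off $\Gamma$, this shows that $f(u)\one_{\{u<M\}}\in L^1_{\rm loc}(\Omega)$ and that \eqref{trunc} holds in $\Omega$. In particular $\Delta\min\{u,1\}\le C_1\min\{u,1\}$, and (H) gives the lower bound. Finally, \eqref{kato} is a local statement, so we may choose $M>\sup\phi$ and apply (K) to $\phi-\min\{u,M\}$.
\end{proof}

The inversion in $\partial B_\lambda(x)$ and the Kelvin transform are
$$
y^*=y^{x,\lambda}=x+\frac{\lambda^2(y-x)}{|y-x|^2},\qquad u_{x,\lambda}(y)=\Big(\frac\lambda{|y-x|}\Big)^{n-2}u^*(y),\qquad u^*(y)=u(y^*).
$$
The identity $\Delta w_{x,\lambda}=(\lambda/|y-x|)^{n+2}(\Delta w)(y^*)$ carries distributional inequalities over to Kelvin transforms. Note that $(\lambda/|y-x|)^{n+2}f(u^*)=g(u^*)u_{x,\lambda}^{p_S}$. If $\bar B_\lambda(x)\cap\Gamma=\emptyset$ and $u\ge u_{x,\lambda}$ just outside $B_\lambda(x)$, then differentiation at the sphere gives
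\begin{equation}\label{normal}
e\cdot\nabla u+\frac a\lambda\,u\ge0\qquad\text{at }x+\lambda e,\quad |e|=1.
\end{equation}

\section{Symmetry and monotonicity of global solutions}\label{sec:global}

\begin{proposition}\label{prop:global}
Assume \eqref{G}. Let $\Gamma\subset\R^n$ be a closed null set. Let $u$ be a solution in $\R^n\setminus\Gamma$ that has no sink on $\Gamma$ and does not extend to a solution in $\R^n$. If $\bar B_\Lambda(x)\cap\Gamma=\emptyset$, then $u\ge u_{x,\Lambda}$ in $\R^n\setminus(B_\Lambda(x)\cup\Gamma)$.
\end{proposition}

\begin{proof}
Take $x=0$. For $0<\lambda\le\Lambda$, the function $w_\lambda=u_{0,\lambda}-u$ is defined a.e.\ in $B_\lambda$. Call $\lambda$ \emph{good} if $w_\lambda\ge0$ a.e.\ in $B_\lambda$. Equivalently, $u\ge u_{0,\lambda}$ in $\R^n\setminus(B_\lambda\cup\Gamma)$. The second form shows that the good set is closed in $(0,\Lambda]$.

\medskip\noindent{\it Step 1. A differential inequality.}
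Let $c=\min_{\bar B_\Lambda}u$, and let $\zeta$ be either $0$ or $\frac c2(1-|y|^2/\lambda^2)$. In both cases
$$
0\le\zeta\le\big((\lambda/|y|)^{n-2}-1\big)u\qquad\text{in }B_\lambda.
$$
On $\{w_\lambda<\zeta\}$ we therefore have $u^*<u$, and so $g(u^*)\ge g(u)$. Apply the Kelvin transform of \eqref{kato} with the comparison function $u+\zeta$. In $B_\lambda\setminus\{0\}$ it gives
\begin{equation}\label{key}
\begin{aligned}
\Delta(\zeta-w_\lambda)_+&\ge\big(\Delta\zeta+g(u)(u_{0,\lambda}^{p_S}-u^{p_S})\big)\one_{\{w_\lambda<\zeta\}}\\
&\ge(\Delta\zeta-L|w_\lambda|)\one_{\{w_\lambda<\zeta\}}.
\end{aligned}
\end{equation}
Here $L$ does not depend on $\lambda$, because $g(u)$ and $u$ are bounded on $\bar B_\Lambda$ and $u_{0,\lambda}\le u+c$ on the set in question. Both $(\zeta-w_\lambda)_+$ and the right side are bounded. A cutoff at the origin thus shows that the inequality holds in $B_\lambda$.

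\medskip\noindent{\it Step 2. Sets of small measure.}
Take $\zeta=0$ and $W=(-w_\lambda)_+$. Then $-\Delta W\le LW$. Also $W$ is bounded, is continuous near $\partial B_\lambda$, and vanishes on $\partial B_\lambda$. Comparison with the Newtonian potential of $LW$ yields
$$
\|W\|_\infty\le C(n)L\,|\{W>0\}|^{2/n}\,\|W\|_\infty.
$$
So there is $\eta>0$ such that $\lambda$ is good whenever $|\{w_\lambda<0\}|\le\eta$. In particular, all small $\lambda$ are good.

\medskip\noindent{\it Step 3. The good set is open.}
Let $\lambda$ be good and take the second choice of $\zeta$. The function $\omega=\min\{w_\lambda,\zeta\}=\zeta-(\zeta-w_\lambda)_+$ is nonnegative. By \eqref{key} and $\Delta\zeta\le0$, it satisfies $\Delta\omega\le L\omega$.

Suppose $\omega=0$ a.e. Then $u=u_{0,\lambda}$ in $\R^n\setminus(B_\lambda\cup\Gamma)$. Since $u_{0,\lambda}$ is positive and in $W^{2,m}_{\rm loc}$ outside $B_\lambda$, and $\Gamma$ is null, this extends $u$ to a solution in $\R^n$. That is excluded, so (H) gives $w_\lambda>0$ a.e. As $\lambda'\to\lambda$ we have $w_{\lambda'}\to w_\lambda$ at a.e.\ point of $B_\lambda$. Hence $|\{w_{\lambda'}<0\}|\to0$, and nearby $\lambda'$ are good by Step 2.

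The good set is therefore all of $(0,\Lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume (a). Apply Proposition \ref{prop:global} with $x=(\Lambda+\Lambda^{-1})e_1$ and let $\Lambda\to\infty$. This gives $u(y)\ge u(-y_1,y')$ for $y_1<0$. The same argument on the other side proves that $u$ is even.

Now let $y_1>0$ and $|e|=1$. The ball $\bar B_\lambda(y-\lambda e)$ lies in $\{x_1>0\}$ whenever $1/\lambda>(1+e\cdot e_1)/y_1$. By \eqref{normal}, with $\kappa=au(y)/y_1$,
$$
e\cdot\big(\nabla u(y)+\kappa e_1\big)\ge-\kappa\qquad\text{for all }|e|=1.
$$
Thus $|\nabla u(y)+\kappa e_1|\le\kappa$. This is \eqref{grad}, and it implies $\partial_1u\le0$.

Conversely, assume (b). For $s>0$ set $u^s(x)=u(|x_1|+s,x')$. Then
$$
\Delta u^s=-f(u^s)+2\,\partial_1u(s,x')\,\delta_{\{x_1=0\}}\le-f(u^s)\qquad\text{in }\R^n.
$$
By (K), $\Delta\min\{u^s,M\}\le C_MM$. Since $u$ is even, $u^s\to u$ a.e.\ as $s\to0$, and (a) follows.
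\end{proof}

\section{Asymptotic symmetry of local solutions}\label{sec:local}

In this section $f$ satisfies \eqref{L} and $u$ has no sink on $\Gamma$. Until the proof of Theorem \ref{thm2}, $\Gamma$ is any relatively closed null set. Write $d(y)=\operatorname{dist}(y,\Gamma)$ and fix $z_0\in\Gamma$.

By Lemma \ref{lem:kato}, $u\ge c_0>0$ near $z_0$. Set
$$
g_0(t)=g(\max\{t,t_0\}),\qquad f_0(t)=g_0(t)t^{p_S}.
$$
Then $g_0$ is nonincreasing on $(0,\infty)$. After increasing $t_0$, either $g_0<0$ everywhere or $g_0\ge0$ everywhere. There is $A>0$ with $|f-f_0|\le A$ on $[c_0,\infty)$. Choose $R$ so small that $\bar B_{4R}(z_0)\subset\Omega$, that $u\ge c_0$ there, and that $8AR^2\le nc_0$. Let $D=B_{3R}(z_0)$.

Suppose $g_0\ge0$. By \eqref{trunc}, $u-A|y|^2/(2n)$ is an increasing limit of superharmonic functions in $B_{4R}(z_0)$, and it is finite off $\Gamma$. So $\mu=A-\Delta u$ is a finite nonnegative measure on $D$, with density $f(u)+A$ off $\Gamma$. In particular $f_0(u)\in L^1(D)$. The Riesz decomposition gives
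\begin{equation}\label{riesz}
u(y)=c_n\int_D|y-\xi|^{2-n}\dd\mu(\xi)+O(1)\qquad\text{in }B_{2R}(z_0)\setminus\Gamma.
\end{equation}

\begin{lemma}\label{lem:spheres}
Suppose $g_0\ge0$, and put $\varepsilon_0=\frac{c_0}2(R/2)^{n-2}$. Let $\bar B_\Lambda(x)\subset B_R(z_0)\setminus\Gamma$, with
$$
\Lambda\le R/4\qquad\text{and}\qquad\Lambda^{n-2}\sup_{B_{\Lambda/2}(x)}u\le\varepsilon_0.
$$
Then $u\ge u_{x,\Lambda}$ in $B_R(x)\setminus(B_\Lambda(x)\cup\Gamma)$.
\end{lemma}

\begin{proof}
Call $\lambda\in(0,\Lambda]$ good if $u\ge u_{x,\lambda}$ in $B_R(x)\setminus(B_\lambda(x)\cup\Gamma)$. The good set is closed. There is $s_1>0$ such that $s^au(x+s\theta)$ increases on $(0,s_1]$ for each $\theta$. This gives $u\ge u_{x,\lambda}$ for $\lambda\le|y-x|\le s_1$. For $|y-x|\ge s_1$ we have $u_{x,\lambda}\le c_0$ if $\lambda$ is small. So small $\lambda$ are good.

Let $\lambda$ be good. In the annulus $\lambda<|y-x|<R$, set
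$$
\varphi=1-\Big(\frac\lambda{|y-x|}\Big)^{n-2},\qquad\psi=\frac{c_0}4\varphi+\frac An\big(|y-x|^2-\lambda^2\big).
$$
Then $\Delta\psi=2A$. Since $|y-x|^2-\lambda^2\le2R^2\varphi$, we have $\frac{c_0}4\varphi\le\psi\le\frac{c_0}2\varphi$. On $\{u<u_{x,\lambda}+\psi\}$,
$$
u<(1-\varphi)u^*+c_0\varphi\le u^*.
$$
On this set $g_0(u)\ge g_0(u^*)\ge0$ and $u\ge u_{x,\lambda}$, so
$$
\Delta(u_{x,\lambda}+\psi)+f(u)\ge g_0(u)u^{p_S}-g_0(u^*)u_{x,\lambda}^{p_S}\ge0.
$$
By \eqref{kato}, $(u_{x,\lambda}+\psi-u)_+$ is subharmonic in the annulus. It tends to zero at the inner sphere. It vanishes for $|y-x|\ge R/2$, because there $|y^*-x|\le\Lambda/2$ and hence $u_{x,\lambda}\le c_0/2$. Therefore
$$
u-u_{x,\lambda}\ge\frac{c_0}4\varphi.
$$

In particular, $u-u_{x,\lambda}$ has a positive radial derivative on $\partial B_\lambda(x)$. For $\lambda'$ close to $\lambda$, the radial derivative of $u-u_{x,\lambda'}$ remains positive in a fixed thin shell around this sphere. Beyond the shell, $u_{x,\lambda'}\to u_{x,\lambda}$ uniformly. So the good set is open, and it equals $(0,\Lambda]$.
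\end{proof}

Applying the lemma and \eqref{normal} to all balls of radius $s$ whose boundary contains $y$, we obtain
\begin{equation}\label{loggrad}
|\nabla\log u(y)|\le\frac as\qquad\text{if }\bar B_{2s}(y)\subset B_R(z_0)\setminus\Gamma\text{ and }s^{n-2}\sup_{B_{2s}(y)}u\le\varepsilon_0.
\end{equation}
Here $s\le R/4$ automatically, since $z_0\notin\bar B_{2s}(y)$.

\begin{lemma}\label{lem:atom}
If $g_0\ge0$, then
$$
\limsup_{y\to z_0,\ y\notin\Gamma}d(y)^{n-2}u(y)\le C(n)\,\mu(\{z_0\}),
$$
and $|\nabla u|\le Cu/d$ near $z_0$.
\end{lemma}

\begin{proof}
We use the familiar doubling selection (cf.\ \cite{PQS}). Put $h=u^{1/(n-2)}$, and suppose that $y_j\to z_0$ and $d(y_j)h(y_j)\ge4\ell>0$. Let $x_j$ maximize
$$
\big(\tfrac12d(y_j)-|x-y_j|\big)h(x)\qquad\text{over }\bar B_{d(y_j)/2}(y_j),
$$
and let $S_j=\ell/h(x_j)$. The maximum is at least $2\ell$, so $2S_j\le\frac12d(y_j)-|x_j-y_j|$. It follows that $S_j\to0$, that $\bar B_{S_j}(x_j)$ misses $\Gamma$, and that $h\le2h(x_j)$ on this ball.

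Fix $\eta\in(0,\frac13]$ with $(2\eta\ell)^{n-2}\le\varepsilon_0$. For large $j$, \eqref{loggrad} applies with $s=\eta S_j$ at every point of $\bar B_{\eta S_j}(x_j)$. So $u\ge e^{-a}u(x_j)$ on that ball. Averaging \eqref{riesz} over its boundary and multiplying by $S_j^{n-2}$ gives
$$
e^{-a}\ell^{n-2}\le c_n\int_D\Big(\frac{S_j}{\max\{\eta S_j,|\xi-x_j|\}}\Big)^{n-2}\dd\mu(\xi)+o(1).
$$
On $B_{S_j}(x_j)$ the integrand is at most $\eta^{2-n}$, and $\mu(B_{S_j}(x_j))\to0$ because $\mu$ has an integrable density off $\Gamma$. Elsewhere the integrand is at most $1$, and it tends to zero at each $\xi\ne z_0$. Hence $\ell^{n-2}\le c_ne^a\mu(\{z_0\})$, which is the first claim.

In particular $u\le Cd^{2-n}$ near $z_0$. The gradient bound follows from \eqref{loggrad}, with $s$ a small fixed multiple of $d(y)$.
\end{proof}

\begin{proposition}\label{prop:local}
There is $r_1=r_1(z_0)>0$ with the following property. For every $\rho>0$ there is $C$ such that, whenever $\bar B_\rho(x)\subset B_{r_1}(z_0)\setminus\Gamma$,
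$$
u(y^{x,\rho})\le\big(1+C|y-y^{x,\rho}|\big)u(y)\qquad\text{for }\rho\le|y-x|\le2\rho,\ y\notin\Gamma.
$$
\end{proposition}

\begin{proof}
We take $r_1\le R/4$ and write $s=|y-x|-\rho$. Since $s\le|y-y^*|$ and $u\ge c_0$, it suffices to prove
\begin{equation}\label{goal}
W:=(u_{x,\rho}-u)_+\le Cs\qquad\text{for }0<s\le\rho.
\end{equation}

\noindent{\it Case 1. $g_0\ge0$ and $\mu(\{z_0\})=0$.}
By Lemma \ref{lem:atom}, we can choose $r_1$ so that $d^{n-2}u\le2^{2-n}\varepsilon_0$ in $B_{r_1}(z_0)$. Since $d\ge\rho/2$ on $B_{\rho/2}(x)$, Lemma \ref{lem:spheres} gives $W=0$.

\medskip\noindent{\it Case 2. $g_0<0$, or $g_0\ge0$ and $\mu(\{z_0\})>0$.}
We first find $r_1$ and a nonincreasing function $V\ge0$ such that
\begin{equation}\label{V}
\int_0^1sV(s)\dd s<\infty,\qquad p_S\frac{f_0(u(\xi))}{u(\xi)}\le V(s)\quad\text{if }\xi\in B_{r_1}(z_0),\ d(\xi)\ge\frac s2.
\end{equation}
If $g_0<0$, take $V=0$.

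Otherwise, \eqref{riesz} shows that $u\ge cr^{2-n}$ on $\partial B_r(z_0)\setminus\Gamma$ for small $r$, while the mean of $u$ there is at most $Cr^{2-n}$. For a.e.\ small $r$, we thus have $cr^{2-n}\le u\le2Cr^{2-n}$ on at least half of this sphere. On that part $f_0(u)\ge c'f_0(2Cr^{2-n})$, because $g_0$ is nonincreasing. Since $f_0(u)\in L^1(D)$, it follows that
\begin{equation}\label{dini}
\int_1^\infty f_0(t)\,t^{-2-\frac2{n-2}}\dd t<\infty.
\end{equation}
Monotonicity of $g_0$ also gives $f_0(t)/t\le(p_S-1)\int_0^tf_0(\sigma)\sigma^{-2}\dd\sigma$. By Lemma \ref{lem:atom}, $u\le C_1(2d)^{2-n}$ in some ball $B_{r_1}(z_0)$. So we may take
$$
V(s)=p_S(p_S-1)\int_0^{C_1s^{2-n}}f_0(\sigma)\sigma^{-2}\dd\sigma.
$$
The integrability required in \eqref{V} follows from \eqref{dini} by Fubini's theorem.

For $0<s\le\rho$ we have $d(y^*)\ge\rho s/(\rho+s)\ge s/2$. On $\{W>0\}$ we have $u<u_{x,\rho}\le u^*$, and hence
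$$
\Delta u_{x,\rho}+f(u)\ge-g_0(u^*)\big(u_{x,\rho}^{p_S}-u^{p_S}\big)-2A\ge-V(s)W-2A.
$$
By \eqref{kato}, $-\Delta W\le V(s)W+2A$.

Choose $\delta\le\rho$ with $2^n\int_0^\delta sV(s)\dd s\le1$. For $s\ge\delta/2$ we have $W\le C_2$, where $C_2$ is the maximum of $u$ on $\bar B_{r_1}(z_0)\cap\{d\ge\delta/4\}$. Neither $\delta$ nor $C_2$ depends on $x$. The number $N=\operatorname{ess\,sup}_{0<s<\delta}W/s$ is finite, since $u$ is $C^1$ near $\bar B_\rho(x)$. Define $\Theta(s)$ by $\Theta(0)=0$ and
$$
(\rho+s)^{n-1}\Theta'(s)=(2\rho)^{n-1}\frac{2C_2}\delta+\int_s^\delta(\rho+\sigma)^{n-1}\big(N\sigma V(\sigma)+2A\big)\dd\sigma.
$$
As a function of $y$, it satisfies $-\Delta\Theta=NsV+2A\ge-\Delta W$ for $0<s<\delta$. Also
$$
\frac{2C_2}\delta\le\Theta'\le2^n\Big(\frac{C_2}\delta+A\delta\Big)+\frac N2.
$$
So $W-\Theta$ is subharmonic, is nonpositive for $\delta/2\le s<\delta$, and tends to zero as $s\to0$. Hence $W\le\Theta$, which gives $N\le2^{n+1}(C_2/\delta+A\delta)$. This proves \eqref{goal}.
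\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $k\le n-2$, then $\Gamma$ has zero capacity, so $u$ has no sink in every case. Cover $\Gamma$ by finitely many balls $B_{r_1(z_i)/2}(z_i)$ with $z_i\in\Gamma$. Choose $\rho\le\frac16\min_ir_1(z_i)$ so small that $d(z+v)=|v|$ whenever $z\in\Gamma$, $v\perp T_z\Gamma$ and $|v|\le2\rho$. This is possible because $\Gamma$ is compact and $C^{1,1}$.

Let $r\le\rho/2$ and let $x\ne y$ lie in $\Pi_r^{-1}(z)$. We choose the sphere as in \cite{DY}. Put
$$
\xi=x+s\frac{x-y}{|x-y|},\qquad\text{where }s>0\text{ and }s(s+|x-y|)=\rho^2.
$$
Then $x=y^{\xi,\rho}$ and $\rho\le|y-\xi|\le2\rho$. The vector $\xi-z$ is normal to $\Gamma$ at $z$, and $|\xi-z|^2=\rho^2+r^2$. So $\bar B_\rho(\xi)$ misses $\Gamma$ and lies in some $B_{r_1(z_i)}(z_i)$. Proposition \ref{prop:local} gives \eqref{asym}.
\end{proof}

\section{The optimal rate at an isolated singularity}\label{sec:rate}

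Let $f$ and $u$ be as in Theorem \ref{thm3}, and increase $t_0$ so that \eqref{sub} holds on $[t_0,\infty)$. Then $g_0\ge0$. Write $\nabla_Tu$ for the part of $\nabla u$ tangent to spheres about $0$. By Theorem \ref{thm2} and Lemma \ref{lem:atom}, for small $r=|x|$,
\begin{equation}\label{basic}
|u-\bar u|\le Cr\bar u,\qquad|\nabla_Tu|\le C\bar u,\qquad|\nabla u|\le C\bar u/r.
\end{equation}
Since $\bar u-Ar^2/(2n)$ is nonincreasing and $u$ is unbounded, $u\to\infty$ at the origin. Fix a small $r_0$ such that $u>t_0$ for $0<r\le r_0$. There $r^{n-1}\bar u'$ is nonincreasing, and hence negative. Set
$$
v=r^a\bar u,\qquad\beta=-\frac{r\bar u'}{\bar u},\qquad b=r^{n-2}\bar u'^2,\qquad\tau(r)=\int_0^r\frac{\dd s}{s\,b(s)},
$$
so that $\Psi=|\bar u'|\tau$.

\begin{lemma}\label{lem:profile}
For small $r$ we have $\beta\asymp1$, $v\ge cr^{-\varepsilon}$ for some $\varepsilon>0$, and $\tau\asymp1/b\asymp r^2/v^2$.
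\end{lemma}

\begin{proof}
Normalize $F(t)=\int_{t_0}^tf+t_0f(t_0)/(p+1)$. By \eqref{sub}, $F(t)\ge tf(t)/(p+1)\ge0$ for $t\ge t_0$. Let $k_0=n/(p+1)$, so that $k_0>a$. The Pohozaev--Pucci--Serrin field \cite{PS}
$$
X=(x\cdot\nabla u+k_0u)\nabla u-\big(\tfrac12|\nabla u|^2-F(u)\big)x
$$
satisfies
$$
\dv X=(k_0-a)|\nabla u|^2+nF(u)-k_0uf(u)\ge(k_0-a)|\nabla u|^2.
$$
Let $I(r)=\int_{B_{r_0}\setminus B_r}|\nabla u|^2$. Integrating and using \eqref{basic}, we get
\begin{equation}\label{Iupper}
(k_0-a)I(r)\le C+\int_{\partial B_r}\Big(\frac r2|\nabla_Tu|^2-k_0uu_r\Big)\dd S\le C+C(\beta+r)v^2.
\end{equation}
On the other hand, the Cauchy--Schwarz inequality gives, for small $r$,
\begin{equation}\label{Ilower}
I(r)\ge c\int_r^{r_0}s^{n-1}\bar u'^2\dd s\ge cr^{n-2}\big(\bar u(r)-\bar u(r_0)\big)^2\ge cv^2.
\end{equation}

We claim that $I\to\infty$ as $r\to0$. If not, then $\bar u\le Cr^{-a}$, so $r^{n-1}\bar u'\to0$ and
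$$
|\bar u'(r)|\le Cr^{1-n}\int_0^rs^{n-1}\bar u^p\dd s.
$$
Put $\gamma_0=1-(p-1)a/2>0$. A bound $\bar u\le Cr^{-\gamma}$ with $0\le\gamma\le a$ then yields $|\bar u'|\le Cr^{-1-\gamma+2\gamma_0}$, and hence $\bar u\le Cr^{-(\gamma-\gamma_0)_+}$. After finitely many steps $\bar u$ is bounded, a contradiction.

By \eqref{basic}, $\beta\le C$. So \eqref{Iupper} and \eqref{Ilower} give $v\to\infty$, $I\asymp v^2$ and $\beta\ge c$. Then $-rI'\ge c\beta^2v^2\ge cI$, whence $v\ge cr^{-\varepsilon}$. Since $I$ is monotone, $v(s)\ge cv(r)$ for $s\le r$. Also $v(s)\le Cv(r)$ for $r/2\le s\le r$. As $b=\beta^2v^2/r^2$, the estimate for $\tau$ follows.
\end{proof}

\begin{lemma}\label{lem:W2}
Let $\delta=1/(4n)$, $\mathcal A_K=B_K\setminus\bar B_{1/K}$ and $U(y)=u(ry)/\bar u(r)$. For each $K>1$ and all small $r$,
$$
-\bar U'\asymp1\ \text{ on }\mathcal A_K,\qquad\|\bar U\|_{W^{2,\infty}(\mathcal A_K)}\le C,\qquad\|U-\bar U\|_{W^{2,4n}(\mathcal A_K)}\le Cr^\delta.
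$$
\end{lemma}

\begin{proof}
On $\mathcal A_{4K}$, \eqref{basic} and Lemma \ref{lem:profile} give
$$
\bar U\asymp1,\qquad-\bar U'\asymp1,\qquad|U-\bar U|\le Cr,\qquad|\nabla U|\le C.
$$
The equation reads $-\Delta U=G(U)U^{p_S}$, where $G(s)=r^2\bar u(r)^{p_S-1}g_0(\bar u(r)s)$ is nonnegative and nonincreasing.

Let $s_0=\bar U(2K)$. For small $r$ we have $U\le s_0$ on $\{3K<|y|<4K\}$. The integral of $-\Delta U$ over this shell is bounded, by the gradient estimate. Hence $G\le C$ on $[s_0,\infty)$. On $\mathcal A_K$ we have $\bar U-Cr\ge s_0$, so $|\Delta U|\le C$ and
$$
|\Delta(U-\bar U)|\le Cr+C\big[G(\bar U-Cr)-G(\bar U+Cr)\big].
$$
Integrate this using $s=\bar U(|y|)$ as the radial variable. The bracket telescopes, and we find $\|\Delta(U-\bar U)\|_{L^1(\mathcal A_K)}\le Cr$. Interpolation with the $L^\infty$ bound shows that the $L^{4n}$ norm is at most $Cr^\delta$. Since $K$ is arbitrary, the interior Calder\'on--Zygmund estimate completes the proof.
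\end{proof}

In particular, $q=|\nabla u|$ is positive near $0$. Let
$$
\nu=\nabla u/q,\qquad L_{ij}=x_i\partial_j-x_j\partial_i,\qquad\phi_{ij}=x_i\nu_j-x_j\nu_i=q^{-1}L_{ij}u.
$$

\begin{lemma}\label{lem:linear}
Near the origin, each $\phi=\phi_{ij}$ is a weak solution of
\begin{equation}\label{linear}
\dv(q^2\nabla\phi)+q^2|\nabla\nu|^2\phi=0.
\end{equation}
\end{lemma}

\begin{proof}
Write $u_i=\partial_iu$. By approximation, every $u\in W^{2,2}_{\rm loc}$ satisfies
$$
\dv(u_i\nabla u_j-u_j\nabla u_i)=\partial_j(u_i\Delta u)-\partial_i(u_j\Delta u).
$$
For our solution $u_i\Delta u=-\partial_iF(u)$, so the right side vanishes. Thus
$$
\dv\big(q^2(\nu_i\nabla\nu_j-\nu_j\nabla\nu_i)\big)=0.
$$
Test this with $\nu_i\chi$, where $\chi\in C_c^\infty$, and sum over $i$. Since $|\nu|=1$, we see that each $\nu_j$ solves \eqref{linear}. Therefore the left side of \eqref{linear} for $\phi_{ij}$ equals
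$$
2q^2(\partial_i\nu_j-\partial_j\nu_i)+\nu_j\partial_iq^2-\nu_i\partial_jq^2=2q(\partial_iu_j-\partial_ju_i)=0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The statements on $\bar u$ and $\Psi$ follow from Lemma \ref{lem:profile}. The vector \eqref{force} is independent of small $r$, because the tensor $\nabla u\otimes\nabla u-(\frac12|\nabla u|^2-F(u))\,{\rm Id}$ is divergence free. It remains to prove \eqref{expansion}.

We use the variable $t=-\log r$, with $t$ large. Primes on $b$, $\tau$ and the functions introduced below now denote $t$-derivatives. Let $Z_t=(t,t+1)\times\Sp^{n-1}$ and $Z_t^+=(t-1,t+2)\times\Sp^{n-1}$. By Lemmas \ref{lem:profile} and \ref{lem:W2},
$$
\tau'=-1/b,\qquad b\tau\asymp1,\qquad|b'|\le Cb.
$$
So $b$ and $\tau$ change by bounded factors on unit intervals. Lemma \ref{lem:W2} also shows that $q/|\bar u'|-1$ and $\nu+\theta$ are $O(e^{-\delta t})$ in $W^{1,4n}(Z_t)$, and hence uniformly.

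Dividing \eqref{linear} by $q^2$, we find that $\phi=\phi_{ij}$ lies in $W^{2,2n}_{\rm loc}$ and satisfies
\begin{equation}\label{cyl}
\mathcal L\phi:=b^{-1}(b\phi_t)_t+\Delta_\theta\phi+(n-1)\phi=E,
\end{equation}
where
\begin{equation}\label{error}
\|E\|_{L^{2n}(Z_t)}\le Ce^{-\delta t}\|\phi\|_{C^1(Z_t)}\le Ce^{-\delta t}\|\phi\|_{L^2(Z_t^+)}.
\end{equation}
The last inequality is the interior estimate for \eqref{linear}, whose lower order coefficients are bounded in $L^{2n}(Z_t^+)$. Below, $\|\cdot\|$ is the norm of $L^2(\Sp^{n-1})$ and $\mathcal E(t)=\|E(t,\cdot)\|$.

\medskip\noindent{\it Step 1. $\phi=O(\tau)$.}
Since $\int_{\Sp^{n-1}}q\phi=\int_{\Sp^{n-1}}L_{ij}u=0$, the spherical mean of $\phi$ satisfies
\begin{equation}\label{mean}
|\bar\phi|\le Ce^{-\delta t}\|\phi\|.
\end{equation}
Thus $\|\phi\|\le2H$, where $H=\|\phi-\bar\phi\|$. Also $H\to0$, since $|\phi|\le r$.

Pair \eqref{cyl} with $\phi-\bar\phi$, and use that the first nonzero eigenvalue of $-\Delta_\theta$ is $n-1$. This gives
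$$
(bH')'\ge-b\,\mathcal E
$$
in distributions. To justify this where $H$ vanishes, compute with $(H^2+\eta^2)^{1/2}$ and let $\eta\to0$.

For large $T$ and $t\ge T$, put
$$
J(t)=\int_T^\infty\min\{\tau(t),\tau(s)\}\,b(s)\mathcal E(s)\dd s.
$$
Since $b\tau\le C$ and $\mathcal E$ is integrable, $J$ is finite and tends to $0$. It satisfies $(bJ')'=-b\,\mathcal E$. Hence $H-J$ is a convex function of $\tau$ that vanishes at $\tau=0$, and so
$$
H\le\frac{H(T)}{\tau(T)}\,\tau+J\qquad\text{for }t\ge T.
$$

For $\eta>0$, let $N_\eta=\sup_{t\ge T-1}H/(\tau+\eta)$, which is finite. By \eqref{error},
$$
\int_s^{s+1}\mathcal E\le Ce^{-\delta s}N_\eta\,(\tau(s)+\eta)\qquad\text{for }s\ge T.
$$
Moreover,
$$
\min\{\tau(t),\tau(s)\}\,b(s)(\tau(s)+\eta)\le b(s)\tau(s)(\tau(t)+\eta)\le C(\tau(t)+\eta).
$$
Summing over unit intervals gives $J\le Ce^{-\delta T}N_\eta(\tau+\eta)$, with $C$ independent of $T$ and $\eta$. Fix $T$ with $Ce^{-\delta T}\le\frac12$. Then $N_\eta\le2\sup_{[T-1,T]}H/\tau$. Letting $\eta\to0$, we conclude that
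\begin{equation}\label{step1}
\|\phi\|_{C^1(Z_t)}\le C\tau,\qquad\|E\|_{L^{2n}(Z_t)}\le Ce^{-\delta t}\tau,\qquad\int_t^\infty b\,\mathcal E\le Ce^{-\delta t}.
\end{equation}

\noindent{\it Step 2. The leading term.}
Let $\phi^{(1)}$ be the projection of $\phi$ onto the spherical harmonics of degree one. By \eqref{cyl}, $\|(b\phi^{(1)}_t)_t\|\le b\,\mathcal E$. So $b\phi^{(1)}_t=-Y+O(e^{-\delta t})$ for some harmonic $Y=Y_{ij}$ of degree one. Integrating from infinity gives
$$
\phi^{(1)}=\tau\big(Y+O(e^{-\delta t})\big).
$$

Let $H_2=\|\phi-\bar\phi-\phi^{(1)}\|$. The next eigenvalue of $-\Delta_\theta$ is $2n$, so
$$
(bH_2')'\ge(n+1)bH_2-b\,\mathcal E.
$$
Test this with a cutoff that is supported in $[t,t'+1]$ and equals $1$ on $[t+1,t']$. We obtain
$$
\int_{t+1}^{t'}bH_2\le C\int_t^{t+1}bH_2+C\int_{t'}^{t'+1}bH_2+Ce^{-\delta t}.
$$
Since $bH_2\le C$ by \eqref{step1}, the tail $\mathcal T(t)=\int_t^\infty bH_2$ is finite. Letting $t'\to\infty$ gives
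$$
\mathcal T(t+1)\le C\big(\mathcal T(t)-\mathcal T(t+1)\big)+Ce^{-\delta t}.
$$
Hence $\mathcal T(t)\le Ce^{-2\varepsilon t}$, after decreasing $\varepsilon$ to a number in $(0,\delta/2)$. Consequently
$$
\int_{t-1}^{t+2}H_2^2\le C\tau(t)^2\,\mathcal T(t-1)\le C\tau(t)^2e^{-2\varepsilon t}.
$$
Together with \eqref{mean}, this shows that $\|\phi-\tau Y\|_{L^2(Z_t^+)}\le Ce^{-\varepsilon t}\tau$. As $\mathcal L(\phi-\tau Y)=E$, interior estimates give
\begin{equation}\label{phiexp}
\|\phi_{ij}-\tau Y_{ij}\|_{C^1(Z_t)}\le Ce^{-\varepsilon t}\tau.
\end{equation}

The function $\omega_r(\theta)=(u(r\theta)-\bar u(r))/\Psi(r)$ has mean zero. By \eqref{phiexp}, $L_{ij}\omega_r=Y_{ij}+O(r^\varepsilon)$. So $\omega_r=\omega+O(r^\varepsilon)$ in $C^1(\Sp^{n-1})$, where $\omega$ has mean zero and $L_{ij}\omega=Y_{ij}$. Then $\Delta_\theta\omega=\sum_{i<j}L_{ij}Y_{ij}$ is a harmonic of degree one. Hence $\omega=\mathbf c\cdot\theta$ for some $\mathbf c\in\R^n$.

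\medskip\noindent{\it Step 3. The coefficient.}
Put $h=\frac12|\nabla u|^2+F(u)$ and
$$
\mathbf m=\int_{\Sp^{n-1}}\nabla_\theta\omega=\frac{n-1}n|\Sp^{n-1}|\,\mathbf c.
$$
We rewrite \eqref{force} as
$$
\mathbf P=\int_{\partial B_r}\big(h\theta+u_r\nabla_Tu-|\nabla_Tu|^2\theta\big)\dd S.
$$
By Step 2, the second term contributes $-b\tau\,\mathbf m+o(1)$. The third contributes $O(b\tau^2/r)$, which is $O(r)$.

For the first term, $L_{ij}u=q\phi_{ij}$ and $\Delta u=\dv(q\nu)$ give
$$
L_{ij}h=\nabla u\cdot\nabla L_{ij}u-\Delta u\,L_{ij}u=q^2\big(\nu\cdot\nabla\phi_{ij}-\phi_{ij}\dv\nu\big).
$$
By \eqref{phiexp} and the estimates for $q$ and $\nu$,
$$
r^{n-1}L_{ij}h=\big((n-1)b\tau-1\big)L_{ij}\omega+o(1)\qquad\text{in }L^1(Z_t).
$$
Since $\int_{\Sp^{n-1}}h\theta=\frac1{n-1}\int_{\Sp^{n-1}}\nabla_\theta h$, the first term contributes $(b\tau-\frac1{n-1})\mathbf m$, up to an error whose mean over $(t,t+1)$ tends to zero. Adding the three contributions and averaging, we find
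$$
\mathbf P=-\frac{\mathbf m}{n-1}=-\frac{|\Sp^{n-1}|}n\,\mathbf c.
$$
This proves \eqref{expansion}, and \eqref{rate} follows.
\end{proof}

\begin{remark}
The first estimate in \eqref{rate} is attained. For $f\equiv1$, take $u=|x|^{2-n}+x_1-|x|^2/(2n)$ near the origin.

Next let $f(t)=t^p$ with $\frac n{n-2}<p<p_S$, and put
$$
\alpha=\frac2{p-1},\qquad B=\alpha(n-2-\alpha),\qquad\kappa=2\alpha+3-n>1.
$$
For $u=B^{1/(p-1)}r^{-\alpha}(1+\omega)$, the equation becomes
$$
\mathcal L_0\omega:=\omega_{tt}+(\kappa-1)\omega_t+\Delta_\theta\omega+(p-1)B\omega=Q(\omega),
$$
where $Q(\omega)=-B\big((1+\omega)^p-1-p\omega\big)$. One checks that $\mathcal L_0(e^{-\kappa t}\theta_1)=0$.

Choose $\gamma\in(\kappa,2\kappa)$ so that $-\gamma$ is not the real part of a characteristic root of $\mathcal L_0$, and fix an integer $m>n$. By the Fourier transform in $t$ and expansion in spherical harmonics, $\mathcal L_0$ is an isomorphism from $e^{-\gamma t}H^{m+2}(\R\times\Sp^{n-1})$ onto $e^{-\gamma t}H^m(\R\times\Sp^{n-1})$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Since $Q$ is quadratic and $\gamma<2\kappa$, the map
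$$
\xi\mapsto\mathcal L_0^{-1}\big[\chi(t-T)\,Q(e^{-\kappa t}\theta_1+\xi)\big]
$$
is a contraction of the unit ball of $e^{-\gamma t}H^{m+2}$ when $T$ is large. Its fixed point gives a solution
$$
u=B^{1/(p-1)}r^{-\alpha}\big(1+r^\kappa\theta_1+O(r^\gamma)\big)
$$
near the origin. For this solution $r^{3-n}/\bar u^2\asymp r^\kappa$, so $\mathbf P\ne0$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AC} L. Ambrosio, X. Cabr\'e, Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi, J. Amer. Math. Soc. 13 (2000), 725--739.
\bibitem{AG} D. H. Armitage, S. J. Gardiner, Classical Potential Theory, Springer, 2001.
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, Comm. Pure Appl. Math. 42 (1989), 271--297.
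\bibitem{CLN} L. Caffarelli, Y. Y. Li, L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations II: symmetry and monotonicity via moving planes, in Advances in Geometric Analysis, International Press, 2012.
\bibitem{CL95} C.-C. Chen, C.-S. Lin, Local behavior of singular positive solutions of semilinear elliptic equations with Sobolev exponent, Duke Math. J. 78 (1995), 315--334.
\bibitem{CL01} C.-C. Chen, C.-S. Lin, A spherical Harnack inequality for singular solutions of nonlinear elliptic equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 713--738.
\bibitem{DY} X. Du, H. Yang, Symmetry, monotonicity, and asymptotics of singular solutions to semilinear elliptic equations, arXiv:2609.16516.
\bibitem{DP} L. Dupaigne, A. C. Ponce, Singularities of positive supersolutions in elliptic PDEs, Selecta Math. 10 (2004), 341--358.
\bibitem{EFS} F. Esposito, A. Farina, B. Sciunzi, Qualitative properties of singular solutions to semilinear elliptic problems, J. Differential Equations 265 (2018), 1962--1983.
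\bibitem{EMSV} F. Esposito, L. Muglia, B. Sciunzi, D. Vuono, Classification of singular solutions to the subcritical Lane--Emden equation in $\R^N\setminus\{0\}$, arXiv:2607.05128.
\bibitem{GJY} G. Gu, A. Jevnikar, Z. Yang, Symmetry and monotonicity for subcritical fractional Hartree equations with singular sets of zero capacity, arXiv:2610.24684.
\bibitem{HHW} Q. Han, J.-Y. Hung, N. Wu, A parametrization of solutions to the Yamabe equation with isolated singularity, arXiv:2610.19984.
\bibitem{HLL} Q. Han, X. Li, Y. Li, Asymptotic expansions of solutions of the Yamabe equation and the $\sigma_k$-Yamabe equation near isolated singular points, Comm. Pure Appl. Math. 74 (2021), 1915--1970.
\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities, Invent. Math. 135 (1999), 233--272.
\bibitem{Li} C. Li, Local asymptotic symmetry of singular solutions to nonlinear elliptic equations, Invent. Math. 123 (1996), 221--231.
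\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007), 555--579.
\bibitem{Ponce} A. C. Ponce, Elliptic PDEs, Measures and Capacities, European Mathematical Society, 2016.
\bibitem{PS} P. Pucci, J. Serrin, A general variational identity, Indiana Univ. Math. J. 35 (1986), 681--703.
\bibitem{Sci} B. Sciunzi, On the moving plane method for singular solutions to semilinear elliptic equations, J. Math. Pures Appl. 108 (2017), 111--123.
\bibitem{SZ} P. Sternberg, K. Zumbrun, Connectivity of phase boundaries in strictly convex domains, Arch. Rational Mech. Anal. 141 (1998), 375--400.
\end{thebibliography}
\end{document}
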